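\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nr}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Divisors in singular Fano varieties]{A short proof of Della Noce's theorem on divisors in singular Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
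Let $X$ be a $\Q$-factorial Gorenstein canonical Fano variety with finitely many non-terminal points. Della Noce proved that the curves in a prime divisor of $X$ span a subspace of $\N(X)$ of codimension at most $8$, and that codimension at least $4$ forces a finite morphism $X\to S\times Y$ with $S$ a surface. We give a shorter proof. The two projections are obtained together, by solving a linear system which splits an ample class into two nef classes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex Fano variety, possibly singular, and let $D\subset X$ be a prime divisor. The curves lying in $D$ span a subspace $\N(D,X)$ of the space $\N(X)$ of numerical classes of real one-cycles. This subspace is the image of $\N(D)$, so
\[
c(D):=\codim\N(D,X)\ \geq\ \rho_X-\rho_D .
\]
The maximum $c_X$ of the numbers $c(D)$ is now called the Lefschetz defect of $X$. Its study began with the following result of C.~Casagrande.

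\begin{thm}\cite[Theorem 1.1]{Cas12}
If $X$ is a smooth Fano variety, then $c_X\leq 8$. If $c_X\geq4$, then $X$ is the product of a Del Pezzo surface and another variety.
\end{thm}

G.~Della Noce extended it to singular varieties. The purpose of this paper is to give a simpler proof of her theorem.

\begin{thm}\label{main}\cite[Theorem 0.2]{DN}
Let $X$ be an $n$-dimensional Fano variety which is $\Q$-factorial, Gorenstein and canonical, and is terminal outside a finite set. Every prime divisor $D\subset X$ satisfies
\[
\rho_X-\rho_D\leq\codim\N(D,X)\leq 8 .
\]
If $\codim\N(D,X)\geq4$ for some $D$, then there is a finite morphism $\pi\colon X\to S\times Y$ such that:
\begin{itemize}
\item $S$ is a normal surface with rational quotient singularities;
\item $Y$ is normal of dimension $n-2$, with rational singularities;
\item $\codim\N(D,X)+1\leq\rho_S\leq9$ and $\rho_X=\rho_S+\rho_Y$.
\end{itemize}
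\end{thm}

Its main application is to threefolds.

\begin{cor}\label{three}\cite[Theorem 0.3]{DN}
A $\Q$-factorial Gorenstein Fano threefold with isolated canonical singularities has Picard number at most $10$.
\end{cor}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{DN}, which follows \cite{Cas12} and has two stages. In the first, a Mori program for $-D$ produces pairwise disjoint divisors fibered in curves. The second stage is much longer, and even for smooth $X$ the survey \cite{Cas23} omits it as very technical. In \cite{DN} it runs as follows. The divisors are covered by products $\mathbb{P}^1\times T$, by means of the Hilbert scheme and three base changes. They are contracted to give a new Fano variety, on which a contraction of fiber type is found. Two cases then arise, one of which needs an analysis of conic bundles and a further contraction of their base. Several of these steps are taken over from \cite[2.8, 3.2.10, 3.2.24, 3.2.25]{Cas12}.

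We keep the first stage, with a full proof, and replace the second by intersection theory on $X$ itself. We attach to $D$ a subspace $W\subseteq\Nu(X)$ spanned by fibered divisors. Given an ample divisor $H$, we solve the linear system
\[
(n-1)\,A\cdot w\cdot H^{n-2}=w\cdot H^{n-1}\qquad\text{for all }w\in W
\]
for $A\in W$. On each extremal ray of $X$, the class $A$ turns out either to vanish or to agree with $H$. So $A$ and $H-A$ are both nef, and their contractions are the two components of $\pi$. This needs no Hilbert scheme, base change or conic bundle, and the two cases disappear. We also need no structure theorem for contractions with one-dimensional fibers: it is enough to know that they are not small.

The following ideas are borrowed. The Mori program of Proposition \ref{mmp} and the subspace $L$ of Step \ref{sL} (with Lemma \ref{six}) are due to Casagrande \cite{Cas12}, and were adapted to the singular case in \cite[\S2]{DN}. Proposition \ref{small}(1) is \cite[Lemma 1.1]{Ish}. Proposition \ref{small}(2) is part of \cite[Theorem 1.2]{DN}, where the idea of comparing discrepancies across a flip is credited to Shokurov. We iterate that comparison, which removes the induction on the dimension and the terminalization used there. Lemma \ref{fib}(1) is a version of \cite[Lemma 3.2]{Occ}, and Lemma \ref{fib}(2) is a numerical relative of the product criteria in \cite[Lemma 3.1.5]{Cas12} and \cite[\S2.2]{Cas26}. In hindsight, the linear system says that $(H-A)^{n-1}$ has numerically trivial push-forward to $S$, a normalization of relative polarizations familiar from the theory of CM line bundles. The new part of the proof is Steps \ref{sW}--\ref{spi}. None of the papers just cited is used as an input.

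Section 1 concerns contractions with one-dimensional fibers. Section 2 introduces fibered divisors and proves that they exist. Theorem \ref{main} is proved in Section 3. Section 4 contains the proof of Corollary \ref{three} and an example.

\medskip
\noindent\textbf{Notation and terminology}
\medskip

\noindent All varieties are complex, and we use the language of \cite{KM}. The discrepancy of a divisor $P$ over $X$ is $a(P,X)$; it is $0$ if $P$ is a divisor on $X$. For a closed subset $Z\subseteq X$, the span of the classes of curves in $Z$ is $\N(Z,X)$. The dual of $\N(X)$ is $\Nu(X)$, and $D^\perp\subseteq\N(X)$ is the annihilator of a divisor $D$. A product of divisor classes is $\equiv0$ if all its intersection numbers with further divisor classes vanish.

We use the following standard results, and state three more where they are needed.
\begin{enumerate}
\item[(S1)] If $X$ is projective and canonical, every $K_X$-negative face of $\NE(X)$ has a contraction $\varphi\colon X\to Z$, and $\varphi^*\Nu(Z)$ is the annihilator of the face. If $X$ is also Fano, then $\NE(X)$ is generated by finitely many curves and nef $\Q$-Cartier $\Q$-divisors are semiample \cite[Chapters 3 and 4]{KMM}.
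\item[(S2)] Let $r\colon\Gamma\to V$ be a projective birational morphism of normal varieties. A $\Q$-Cartier divisor $\Theta$ such that $r_*\Theta=0$ and $-\Theta$ is $r$-nef is effective. If $V$ is $\Q$-factorial, then $\Exc(r)$ has pure codimension one \cite[3.39, 2.63]{KM}.
\item[(S3)] If $X$ is canonical, $\varphi\colon X\to Z$ is projective, and $M$ is a $\Q$-Cartier Weil divisor with $M-K_X$ nef and big over $Z$, then $R^i\varphi_*\cO_X(M)=0$ for $i>0$ \cite[1-2-5, 1-2-6]{KMM}.
\item[(S4)] Flips of klt pairs exist. Let $(X,\Delta+\Delta')$ be projective, $\Q$-factorial and klt, with $\Delta,\Delta'$ effective, $\Delta$ big and $K_X+\Delta+\Delta'$ nef. Then the $(K_X+\Delta)$-program with scaling of $\Delta'$ terminates \cite[1.4.1, 1.4.2]{BCHM}. By construction, the transform of $\Delta'$ is positive on each of its rays. Divisorial contractions and flips of $K$-negative rays preserve $\Q$-factorial canonical singularities \cite[\S3.7]{KM}.
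\item[(S5)] Canonical singularities are rational, and terminal varieties are smooth in codimension two \cite[5.22, 5.18]{KM}.
\end{enumerate}

\section{Contractions with one-dimensional fibers}

We start with a form of the negativity lemma.

\begin{lem}\label{neg}
Let $X$ and $V$ be normal varieties over a variety $Z$, with $\Q$-Cartier canonical divisors. Assume that $X$ is projective over $Z$ and that $-K_X$ is ample over $Z$. Let $h\colon V\dashrightarrow X$ be a birational map over $Z$ such that $a(P,X)=0$ for every prime divisor $P\subset V$, and let $I\subset V$ be its indeterminacy locus. Then:
\begin{enumerate}
\item $a(P,X)<a(P,V)$ for every divisor $P$ over $V$ with center in $I$;
\item $-K_X\cdot h_*C<-K_V\cdot C$ for every complete irreducible curve $C\not\subseteq I$ which meets $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be the normalized graph of $h$, with projections $q\colon\Gamma\to X$ and $r\colon\Gamma\to V$, and set $\Theta=q^*K_X-r^*K_V$. The order of $\Theta$ along a divisor $P$ over $\Gamma$ is $a(P,V)-a(P,X)$. In particular $r_*\Theta=0$. Moreover $\Theta$ is negative on every curve contracted by $r$. So $\Theta$ is effective by (S2), and its support contains all these curves. By Zariski's main theorem they cover $r^{-1}(I)$, hence $\Supp\Theta=r^{-1}(I)$. This gives (1). For (2), intersect $\Theta$ with the strict transform of $C$.
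\end{proof}

\begin{pro}\label{small}
Let $X$ be a $\Q$-factorial canonical projective variety of dimension $n$. Let $\varphi\colon X\to Z$ be the contraction of a $K_X$-negative extremal ray, and assume that it is birational with fibers of dimension at most one.
\begin{enumerate}
\item If an irreducible contracted curve $C$ meets the locus where $K_X$ is Cartier, then $-K_X\cdot C\leq1$.
\item If $K_X$ is Cartier along $\Exc(\varphi)$, and $\Exc(\varphi)$ contains only finitely many non-terminal points of $X$, then $\varphi$ is divisorial.
\end{enumerate}
\end{pro}

\begin{proof}
(1) The functor $R^1\varphi_*$ is right exact on coherent sheaves, and it vanishes on $\cO_X$ and $\omega_X$ by (S3). So it vanishes on their quotients $\cO_C$ and $(\omega_X\otimes\cO_C)/\text{torsion}$. Thus $C\cong\mathbb{P}^1$, and the second quotient is $\cO_{\mathbb{P}^1}(d)$ with $d\geq-1$. If $m>0$ and $mK_X$ is Cartier, the natural map $\cO_{\mathbb{P}^1}(md)\to\cO_X(mK_X)|_C$ is non-zero. Hence $K_X\cdot C\geq d\geq-1$.

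(2) Suppose that $\varphi$ is small. Let $X^+$ be the flip, and let $\Gamma$ be the normalized graph of $X^+\dashrightarrow X$, with projections $q$ to $X$ and $r$ to $X^+$. By (S2), the map $X^+\dashrightarrow X$ is not a morphism, and $r$ contracts a prime divisor $P$. The fibers of $r$ map finitely to fibers of $\varphi$. Therefore $\Lambda=r(P)$ has dimension $n-2$, and $q(P)$ is a positive-dimensional subset of $\Exc(\varphi)$. We will show that $a(P,X)=0$. Then every point of $q(P)$ is non-terminal, a contradiction.

By Lemma \ref{neg}(1), all divisors over $X^+$ with center $\Lambda$ have positive discrepancy. So $X^+$ is terminal, hence smooth, at the generic point of $\Lambda$. Let $V_0$ be the smooth locus of $X^+$. Given $V_j$, let $\Lambda_j\subset V_j$ be the center of $P$; it dominates $\Lambda$. If $\Lambda_j$ is not a divisor, it has codimension two. In that case we delete its singular locus and blow it up, obtaining a smooth variety $V_{j+1}$ with exceptional divisor $P_j$. By Zariski's lemma \cite[2.45]{KM}, repeatedly blowing up the center of a divisor extracts that divisor after finitely many steps. So it suffices to prove by induction that every prime divisor on $V_j$ has discrepancy $0$ over $X$.

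This is clear for $j=0$. Assume it for $V_j$, with $\Lambda_j$ of codimension two. The map $V_j\dashrightarrow X$ is not defined at the generic point of $\Lambda_j$. Otherwise $V_j\dashrightarrow\Gamma$ would be defined there too, and $\Lambda_j$ would dominate $P$. Lemma \ref{neg}(1) now gives
\[
0\leq a(P_j,X)<a(P_j,V_j)=1 .
\]
The divisors $P_j$ and $P$ have the same center on $Z$, so the center of $P_j$ on $X$ lies in $\Exc(\varphi)$. Hence $a(P_j,X)$ is an integer, and it must be $0$.
\end{proof}

\section{Preliminary results}

In this section $X$ is as in Theorem \ref{main} and $n\geq3$.

\subsection{Fibered divisors}

\begin{defi}\label{def}
A \emph{fibered divisor} is a prime divisor $E\subset X$ together with a class $e\in\N(X)$ and a surjective morphism $p\colon E\to T$ to a projective variety, such that $E\cdot e=-1$ and:
\begin{enumerate}
\item[(a)] all fibers of $p$ have pure dimension one, and the class of every curve in a fiber is a positive multiple of $e$;
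\item[(b)] if $\beta\in\Nu(X)$ and $\beta\cdot e=0$, then $\beta|_E\in p^*\Nu(T)$.
\end{enumerate}
The classes attached to fibered divisors $E_i,F,G$ are written $e_i,f,g$.
\end{defi}

By (S1), the exceptional divisor of an elementary divisorial contraction with fibers of dimension at most one is fibered. Note that $D\cdot e\geq0$ for every prime divisor $D\neq E$, because the fibers cover $E$. If $D\cdot e>0$, then $D\neq E$ and $D$ meets every fiber.

\begin{lem}\label{fib}
Let $E$ be a fibered divisor and $D$ a prime divisor with $D\cdot e>0$.
\begin{enumerate}
\item For every irreducible curve $C\subset E$ there is a curve $C'\subseteq D\cap E$ such that $[C]=\lambda e+\mu[C']$, with $\lambda\in\R$ and $\mu\geq0$. In particular
\[
\N(E,X)=\N(D\cap E,X)+\R e .
\]
\item Let $D'\neq E$ be a prime divisor. If $\N(D\cap E,X)$ and $\N(D'\cap E,X)$ both lie in $E^\perp$, then $D'|_E$ is numerically a multiple of $D|_E$.
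\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $p(D\cap E)=T$, we can choose $C'$ and $\mu\geq0$ with $p_*C=\mu\,p_*C'$. By (b), every class vanishing on $e$ vanishes on $C-\mu C'$. So $[C]-\mu[C']\in\R e$.

(2) Choose $a$ such that $\beta=D'-aD$ vanishes on $e$, and write $\beta|_E=p^*\beta_T$. Let $C\subseteq T$ be an irreducible curve, let $\Sigma\subseteq E$ be an irreducible surface with $p(\Sigma)=C$, and let $\Phi$ be a general fiber of $\Sigma\to C$. The class $\beta\cdot\Sigma$ is represented by a one-cycle supported on $(D\cup D')\cap E$, so
\[
0=E\cdot\beta\cdot\Sigma=(\beta_T\cdot C)(E\cdot\Phi).
\]
As $E\cdot\Phi<0$, we get $\beta_T\cdot C=0$. Hence $\beta|_E\equiv0$.
\end{proof}

\subsection{Three disjoint divisors}

\begin{lem}\label{six}
Let $E_1,E_2,E_3$ be pairwise disjoint prime divisors, and let $D$ be a prime divisor meeting all of them. Suppose that each $\N(D\cap E_i,X)$ has codimension at most one in $\N(D,X)$. Then the six spaces $\N(D\cap E_i,X)$ and $\N(D,X)\cap E_i^\perp$ are all the same hyperplane of $\N(D,X)$.
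\end{lem}

\begin{proof}
The divisor $D$ meets $E_j$ and differs from it, so $E_j$ is positive on some curve in $D$. Thus $\N(D,X)\cap E_j^\perp$ is a hyperplane of $\N(D,X)$. For $i\neq j$ it contains $\N(D\cap E_i,X)$, hence equals it. These six equalities identify all six spaces.
\end{proof}

\begin{pro}\label{mmp}
If $D\subset X$ is a prime divisor with $c(D)\geq4$, there are pairwise disjoint fibered divisors $E_1,E_2,E_3$ with $D\cdot e_j>0$ for $j=1,2,3$.
\end{pro}

\begin{proof}
Take a small rational $\varepsilon>0$, and general effective $\Q$-divisors $\Delta\sim_\Q-K_X-\varepsilon D$ and $\Delta'\sim_\Q-K_X$. Then $K_X+\Delta\sim_\Q-\varepsilon D$, and (S4) gives a program
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k .
\]
Write $R_i$ for its rays, $\varphi_i\colon X_i\to Z_i$ for their contractions, and $D_i$ for the transforms of $D$. We have $D_i\cdot R_i>0$ and $K_{X_i}\cdot R_i<0$. So every $X_i$ is $\Q$-factorial and canonical, and $D$ is never contracted. Since $-D_k$ is not nef, the program ends with a contraction $\varphi_k$ of fiber type, and $\varphi_k(D_k)=Z_k$.

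The map $X_{i+1}\dashrightarrow X_i$ is an open immersion outside $D_{i+1}$. Indeed, at a divisorial step $D_i$ meets every non-trivial fiber, and after a flip $D_{i+1}$ is negative on every flipped curve. By induction, the indeterminacy locus $I_i$ of $h_i\colon X_i\dashrightarrow X$ lies in $D_i$. Moreover $h_i$ is an open immersion on $U_i=X_i\smallsetminus I_i$. To see this, apply (S2) to the projection from the normalized graph of $h_i$ to $X$: its exceptional divisors all lie over $I_i$, since $h_i$ contracts no divisor. We regard $U_i$ as an open subset of both $X_i$ and $X$.

Set $c_i=\codim\N(D_i,X_i)$ and $c_i'=\codim\N(\varphi_i(D_i),Z_i)$. Then $c_i'=c_i$ if $R_i\subset\N(D_i,X_i)$, and $c_i'=c_i-1$ otherwise. For $i<k$ we have $c_{i+1}=c_i'$; for a flip this holds because the flipped curves lie in $D_{i+1}$. Since $c_0\geq4$ and $c_k'=0$, there are at least three indices $i<k$ with $R_i\not\subset\N(D_i,X_i)$.

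Fix such an index. The divisor $D_i$ is $\varphi_i$-ample and contains no contracted curve, so the fibers of $\varphi_i$ have dimension at most one. An irreducible contracted curve $C$ is not contained in $D_i$, so it meets $U_i$. By Proposition \ref{small}(1), and because $-K_X$ is ample and Cartier,
\[
-K_{X_i}\cdot C\leq1\leq-K_X\cdot(h_i)_*C .
\]
Lemma \ref{neg}(2), with $Z$ a point, forces $C\subset U_i$. Thus $E=\Exc(\varphi_i)$ lies in $U_i$, and it is a prime divisor by Proposition \ref{small}(2).

Every divisor on $X$ agrees on $U_i$ with its transform on $X_i$. Hence (S1) for $\varphi_i$ shows that $\varphi_i|_E$ makes $E$ a fibered divisor of $X$, with $D\cdot e>0$. Finally, a divisor of $X$ contracted at an earlier step does not meet $U_i$. So the divisors obtained in this way are pairwise disjoint.
\end{proof}

\section{Proof of Theorem \ref{main}}

The case $n=1$ is trivial. If $n=2$, then $X$ has Du Val singularities, and its minimal resolution is a rational surface of Picard number $10-K_X^2\leq9$. Here $c(D)=\rho_X-1$, and we take $S=X$ and $Y$ a point.

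So let $n\geq3$. We may assume that $c:=c_X\geq4$, and it suffices to construct $\pi$ as in the theorem with $c+1\leq\rho_S\leq9$. We first find the subspace $L\subset\N(X)$ which will be contracted by $X\to S$ (Steps \ref{sL} and \ref{sW}). Next we sort the extremal rays of $X$ into two kinds (Steps \ref{sE} and \ref{srays}). We then contract each kind (Steps \ref{ssplit} and \ref{spi}) and examine the two targets (Step \ref{send}).

\begin{nr}\label{sL}\textbf{The subspace $L$.}
Fix a prime divisor $D$ with $c(D)=c$, and take $E_1,E_2,E_3$ from Proposition \ref{mmp}. By Lemma \ref{fib}(1),
\[
\codim\N(D\cap E_i,X)\leq c(E_i)+1\leq c+1 .
\]
So Lemma \ref{six} applies, and the space
\begin{equation}\label{eL}
L:=\N(D\cap E_i,X)=\N(D,X)\cap E_i^\perp
\end{equation}
is independent of $i$ and has codimension $c+1$ in $\N(X)$. Since $E_i\cdot e_i=-1$, we obtain
\[
\N(E_i,X)=L\oplus\R e_i,\qquad \N(E_i,X)\cap E_i^\perp=L,\qquad c(E_i)=c .
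\]
\end{nr}

\begin{nr}\label{sW}\textbf{Every fibered divisor $G$ with $g\notin L$ vanishes on $L$.}
We first prove the weaker statement
\begin{equation}\label{ealt}
L\subseteq G^\perp\qquad\text{or}\qquad\N(G\cap E_1,X)\subseteq L .
\end{equation}
If $G$ misses some $E_i$, the first alternative holds. Suppose that $G$ meets all three, so that it equals none of them. If $E_i\cdot g=0$, then an irreducible fiber curve of $G$ which meets $E_i$ lies in $E_i$. This gives $g\in\N(E_i,X)\cap E_i^\perp=L$, which is excluded. Hence $E_i\cdot g>0$ for all $i$. By Lemma \ref{fib}(1) we may apply Lemma \ref{six} to $G$, and we get $\N(G\cap E_1,X)\subseteq\N(E_1,X)\cap E_1^\perp=L$. This proves \eqref{ealt}.

Now repeat Step \ref{sL} with $E_1$ in place of $D$, and let $F$ be one of the three resulting fibered divisors. As in \eqref{eL}, the space
\[
L':=\N(F\cap E_1,X)=\N(E_1,X)\cap F^\perp
\]
has codimension $c+1$. Since $E_1\cdot f>0$, we have $f\notin L$, and \eqref{ealt} for $F$ gives $L\subseteq L'$ or $L'\subseteq L$. Thus $L'=L$. In particular $F$ vanishes on $L$, and $F\cdot e_1>0$.

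Finally, suppose that $G$ satisfies the second alternative in \eqref{ealt}. Then $G\neq E_1$, and by Lemma \ref{fib}(2) the class $G|_{E_1}$ is a multiple of $F|_{E_1}$. So $G$ vanishes on $L$ in this case too.
\end{nr}

Let $\cE$ be the set of fibered divisors $E$ such that $\N(E,X)=L\oplus\R e$. It contains $E_1$. Let $W\subseteq\Nu(X)$ be the span of $\cE$. By Step \ref{sW}, all classes in $W$ vanish on $L$. If $E\in\cE$ and $\beta\in\Nu(X)$ vanishes on $L$, then
\begin{equation}\label{eres}
\beta|_E\equiv-(\beta\cdot e)\,E|_E ,
\end{equation}
because the two sides agree on $L$ and on $e$.

\begin{nr}\label{sE}\textbf{The divisors in $\cE$.}
\emph{Let $E\in\cE$. Then:
\begin{enumerate}
\item $-E|_E$ is nef and $E^3\equiv0$;
\item every fibered divisor $G$ with $E\cdot g>0$ belongs to $\cE$, and satisfies $G\cdot e>0$ and $\N(G\cap E,X)\subseteq L$.
\end{enumerate}}

Let $G$ be as in (2). Then $g\notin L$, so Step \ref{sW} and \eqref{eres} give $G|_E\equiv-(G\cdot e)E|_E$. This class is non-zero, since $G$ meets $E$ and differs from it. So $G\cdot e>0$, and $G|_E$ is a positive multiple of $-E|_E$.

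As $c(E)=c$, Proposition \ref{mmp} provides two disjoint divisors $G_1,G_2$ of this type. No curve lies in both, so $-E|_E$ is nef. Also $E^3$ is a multiple of $G_1\cdot G_2\cdot E=0$. This proves (1).

For $H$ ample and any $G$ as in (2), it follows that $(-E)\cdot(G\cdot E)\cdot H^{n-3}=0$. The cycle $G\cdot E$ is effective with support $G\cap E$, so the nef class $-E|_E$ has $H$-degree zero on every component of $G\cap E$. Each irreducible curve in such a component is part of a complete intersection curve cut out on it by multiples of $H$. Hence $E$ vanishes on all these curves, and $\N(G\cap E,X)\subseteq\N(E,X)\cap E^\perp=L$. By Lemma \ref{fib}(1) we get $\N(G,X)\subseteq L\oplus\R g$. Equality holds because $c(G)\leq c$, so $G\in\cE$.
\end{nr}

\begin{nr}\label{srays}\textbf{The two kinds of extremal rays.}
Call an extremal ray of $X$ \emph{vertical} if $W$ vanishes on it, and \emph{horizontal} if it contains the class $e$ of some $E\in\cE$. No ray is both. \emph{We claim that every extremal ray $R$ is vertical or horizontal.}

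If $R$ is not vertical, choose $E\in\cE$ with $E\cdot R\neq0$.

Suppose that $E\cdot R<0$, so that $R$ is generated by an irreducible curve $C\subset E$. Take a fibered divisor $G$ with $E\cdot g>0$ from Proposition \ref{mmp}. By Step \ref{sE}(2) and Lemma \ref{fib}(1), we have $[C]=\lambda e+\mu[C']$, where $\mu\geq0$ and $C'$ is a curve with class in $L$. Then $\lambda=-E\cdot C>0$, and $e\in R$ because $R$ is extremal.

Suppose that $E\cdot R>0$, and let $\varphi\colon X\to Z$ be the contraction of $R$. The divisor $E$ is $\varphi$-ample, and it contains no contracted curve since $-E|_E$ is nef. So the fibers of $\varphi$ have dimension at most one. If $\varphi$ were of fiber type, then $\varphi(E)=Z$ would give $c(E)\leq1$. Thus $\varphi$ is birational, and it is divisorial by Proposition \ref{small}(2). Its exceptional divisor $G$ is fibered, with $g\in R$, and $G\in\cE$ by Step \ref{sE}(2).
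\end{nr}

\begin{nr}\label{ssplit}\textbf{Splitting an ample class.}
Set
\[
W'=\{\beta\in\Nu(X)\mid \beta\cdot e=0\text{ for all }E\in\cE\}.
\]
A class in $W\cap W'$ vanishes on all extremal rays, so $W\cap W'=0$.

Let $H$ be an ample divisor and let $E\in\cE$. By Definition \ref{def}(b), the restriction of $H+(H\cdot e)E$ to $E$ comes from a variety of dimension $n-2$. Since $E^3\equiv0$, this gives
\[
0=\bigl(H+(H\cdot e)E\bigr)^{n-1}\cdot E=E\cdot H^{n-1}+(n-1)(H\cdot e)\,E^2\cdot H^{n-2}.
\]
Consider the symmetric bilinear form $b(w,w')=(n-1)\,w\cdot w'\cdot H^{n-2}$ on $W$. By \eqref{eres} and the last formula,
\begin{equation}\label{ekey}
b(w,E)=\frac{w\cdot e}{H\cdot e}\;E\cdot H^{n-1}\qquad\text{for all }w\in W,\ E\in\cE .
\end{equation}
As $E\cdot H^{n-1}>0$, the kernel of $b$ is $W\cap W'=0$. So there is a unique $A\in W$ such that
\[
b(A,w)=w\cdot H^{n-1}\qquad\text{for all }w\in W,
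\]
and $A$ is rational because all the data are. Taking $w=E$ here and comparing with \eqref{ekey}, we find $A\cdot e=H\cdot e$ for every $E\in\cE$. In other words, $B:=H-A$ lies in $W'$. Since ample divisors span $\Nu(X)$, we conclude that
\begin{equation}\label{esum}
\Nu(X)=W\oplus W' .
\end{equation}
\end{nr}

\begin{nr}\label{spi}\textbf{The morphism $\pi$.}
Fix $H\equiv A+B$ as above. On horizontal rays $A$ agrees with $H$ and $B$ vanishes. On vertical rays the roles are reversed. So $A$ and $B$ are nef, and by (S1) they are pull-backs of ample classes under contractions $\xi\colon X\to S$ and $\psi\colon X\to Y$ onto normal projective varieties. The morphism $\pi=(\xi,\psi)$ is finite because $A+B$ is ample.

By (S1) we have $W\subseteq\xi^*\Nu(S)$ and $W'\subseteq\psi^*\Nu(Y)$. A class pulled back from both $S$ and $Y$ vanishes on all extremal rays, so it is zero. Hence \eqref{esum} gives $\rho_X=\rho_S+\rho_Y$.

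For $E\in\cE$ we have $A^2\cdot E\equiv0$ by \eqref{eres} and Step \ref{sE}(1), and $B^{n-1}\cdot E=0$ by Definition \ref{def}(b). Since $A$ is a linear combination of such divisors,
\[
A^3\equiv0\qquad\text{and}\qquad B^{n-1}\cdot A=0 .
\]
The first equation gives $\dim S\leq2$. A multiple of $A$ is the class of a non-zero base point free divisor, so the second shows that $\psi$ is not birational. Thus $B^n=0$, hence $B^{n-1}\cdot H=0$, and $\dim Y\leq n-2$. As $\pi$ is finite, $\dim S=2$ and $\dim Y=n-2$.

From $A^2\cdot E_1\equiv0$ we get $\dim\xi(E_1)\leq1$, and then $\psi(E_1)=Y$ by finiteness of $\pi$. So $\psi_*$ maps $L\oplus\R e_1$ onto $\N(Y)$, and it kills $e_1$. Therefore $\rho_Y\leq\dim L=\rho_X-c-1$, that is, $\rho_S\geq c+1$.
\end{nr}

\begin{nr}\label{send}\textbf{The bound on $\rho_S$ and the singularities.}
This last step is essentially as in \cite{DN}. By (S5), the singular locus of $X$ has dimension at most $n-3$, so it does not dominate $Y$. A general fiber $X_y$ of $\psi$ is therefore a smooth surface, and it is Del Pezzo by adjunction. The morphism $\xi\colon X_y\to S$ is finite and surjective, so $\rho_S\leq\rho_{X_y}\leq9$.

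A normal surface singularity which has a finite cover by a smooth germ is a quotient singularity \cite[Satz 2.8]{Bri}. So $S$ has quotient singularities. Finally, if $X$ has rational singularities and $\varphi\colon X\to Z$ is a morphism such that $\cO_Z\to R\varphi_*\cO_X$ is an isomorphism, then $Z$ has rational singularities \cite[Theorem 1]{Kov}. By (S3) and (S5) this applies to both $\xi$ and $\psi$. Theorem \ref{main} is proved.\qed
\end{nr}

\section{Complements}

For completeness we recall from \cite{DN} and \cite{Cas23} how the bound for threefolds follows.

\begin{proof}[Proof of Corollary \ref{three}]
Let $\varphi$ be the contraction of any extremal ray of the threefold $X$. By Proposition \ref{small}(2) it is not small, so some prime divisor $D$ has $\dim\varphi(D)\leq1$. Then $\dim\N(D,X)\leq2$, and Theorem \ref{main} gives $\rho_X\leq10$.
\end{proof}

We end with an example showing that, in contrast with the smooth case, $\pi$ cannot always be chosen to be an isomorphism.

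\begin{ex}
Let $V\subset\mathbb{P}(1,1,1,2)$ be the Del Pezzo surface $t^2=x^4+y^4+z^4$, which has $\rho_V=8$. The involution $\iota(x,y,z,t)=(x,y,-z,-t)$ fixes only the four points with $z=t=0$. By the Lefschetz formula it has trace $2$ on $H^2(V,\Q)$, so $\rho_{V/\iota}=5$.

Set $X=(V\times V)/(\iota,\iota)$. This is a $\Q$-factorial Fano fourfold. Its singularities are sixteen points of type $\frac12(1,1,1,1)$, which are Gorenstein and terminal. A prime divisor $D\subset X$ lying over a curve of $V/\iota$ has $c(D)\geq4$. But $X$ is not a product of two surfaces, because its singular locus is finite and non-empty.
\end{ex}

\end{document}
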